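\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Divisors, Chebyshev, and a degree argument]{MacMahon's sum-of-divisors functions and Chebyshev polynomials without the triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two identities of Andrews and Rose which connect MacMahon's sum-of-divisors functions with Chebyshev polynomials. Both come from one first-order recurrence and the fact that a nonzero polynomial in $z+z^{-1}$ cannot consist of negative powers of $z$. The proof does not use Jacobi's triple product, Euler's expansions, or the $q$-binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

The sum of the divisors of $n$ is the coefficient of $q^n$ in $\sum_{m>0}q^m/(1-q^m)^2$. MacMahon \cite{MacMahon} extended this series, and its analogue over odd $m$, to the families
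\begin{gather*}
A_k(q)=\sum_{0<m_1<\cdots<m_k}\ \prod_{i=1}^k\frac{q^{m_i}}{(1-q^{m_i})^2},\\
C_k(q)=\sum_{0<m_1<\cdots<m_k}\ \prod_{i=1}^k\frac{q^{2m_i-1}}{(1-q^{2m_i-1})^2},
\end{gather*}
where we take $A_0=C_0=1$.

Let $T_n$ be the Chebyshev polynomial of the first kind. Its defining relation $T_n(\cos\theta)=\cos n\theta$ can be written as
\begin{equation}\label{cheb}
2T_n(\tfrac12x)=z^n+z^{-n},\qquad x=z+z^{-1}.
\end{equation}
Write $(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$, and put
\[
F(x,q)=2\sum_{n=0}^\infty T_{2n+1}(\tfrac12x)q^{n^2+n},\qquad
G(x,q)=1+2\sum_{n=1}^\infty T_{2n}(\tfrac12x)q^{n^2}.
\]
Our purpose is to give a simpler proof of the main theorem of \cite{AR}.

\begin{theorem}[Andrews--Rose]\label{thm_main}
As formal power series in $q$, and also for all complex $x$ and $|q|<1$,
\begin{gather*}
F(x,q)=(q^2;q^2)_\infty^3\sum_{k=0}^\infty A_k(q^2)x^{2k+1},\\
G(x,q)=\frac{(q;q)_\infty}{(-q;q)_\infty}\sum_{k=0}^\infty C_k(q)x^{2k}.
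\end{gather*}
\end{theorem}

Two classical identities, which are inputs to earlier proofs, come out of ours as by-products.

\begin{corollary}[Jacobi, Euler]\label{classical}
As formal power series in $q$,
\begin{gather}
\sum_{n\in\Z}q^{n^2}w^n=(q^2;q^2)_\infty(-qw;q^2)_\infty(-q/w;q^2)_\infty,\label{jacobi}\\
\sum_{n=0}^\infty\frac{q^{n^2}w^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}=(-qw;q^2)_\infty.\label{euler}
\end{gather}
\end{corollary}

Andrews and Rose quote the triple product \eqref{jacobi}, which is equivalent to their theorem by a change of variables. The difficulty therefore lies in whichever proof of \eqref{jacobi} one supplies. The proof of Gauss and Cauchy \cite[\S10.4]{aar} establishes the finite $q$-binomial theorem, recentres it, and takes a limit of Gaussian polynomials. Liu \cite{Liu} uses the same recentring to obtain finite versions of Theorem \ref{thm_main}. The proof by functional equation \cite[Ch.~14]{Apostol} leaves an unknown function of $q$, to be found by a second argument. Enumerative proofs such as \cite{Wright} require a bijection on partitions. Andrews \cite{Andrews} combines \eqref{euler} with a second expansion of Euler in a double sum. The shortest proof we know is that of Zhu \cite{Zhu}, who evaluates a one-sided approximation to the theta series by shifting \eqref{euler} and reversing a finite product, and then passes to the limit.

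The last two papers are the closest to this one. The weights $e_j$ below appear in \cite{Andrews}. Up to normalization and a change of variables, our sums $S_m$ are those of \cite{Zhu}, and their recurrence is a form of the usual functional equation for Euler's series. The final expansion in powers of $x$ is taken from \cite{AR}.

What we add is that these sums never have to be evaluated. The recurrence produces one half of the product. Since $F$ and $G$ depend on $z$ only through $z+z^{-1}$, a comparison of degrees then forces both the other half and the constant factor. Thus the work ordinarily spent on proving \eqref{euler} alone, namely one recurrence and one limit, proves the whole theorem. The comparison of degrees is a formal version of the familiar uniqueness argument for Wiener--Hopf factorizations; we have not seen it used for this purpose.

\section{Proofs}

We put $x=z+z^{-1}$ and work with formal power series in $q$ whose coefficients are Laurent polynomials in $z$.

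\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $(H,\eps)$ be either $(F,1)$ or $(G,0)$, and let $t_m=q^{2m-1+\eps}$. By \eqref{cheb},
\[
H=\sum_{n\in\Z}q^{n^2+\eps n}z^{2n+\eps}.
\]
Set $e_{-1}=0$ and $e_j=\prod_{i>j}(1-q^{2i})$ for $j\ge0$, so that $e_j-e_{j-1}=q^{2j}e_j$ for all $j\ge0$. For $m\ge0$ define
\[
S_m=\sum_{n\le m}e_{m-n}\,q^{n^2+\eps n}z^{2n+\eps}.
\]
Then for $m\ge1$,
\[
S_m-S_{m-1}=\sum_{n\le m}e_{m-n}\,q^{n^2+\eps n+2(m-n)}z^{2n+\eps}=t_mz^2S_{m-1},
\]
the last step being the shift $n\mapsto n+1$. Modulo any fixed power of $q$ only a fixed finite set of indices $n$ contributes to $S_m$, and for these $e_{m-n}\equiv1$ once $m$ is large. Hence $S_m\to H$, and
\begin{equation}\label{half}
H=S_0\prod_{m=1}^\infty(1+t_mz^2).
\end{equation}

Now divide \eqref{half} by
\[
P=\prod_{m=1}^\infty(1+t_mz^2)(1+t_mz^{-2})=\prod_{m=1}^\infty\big((1-t_m)^2+t_mx^2\big).
\]
Since $S_0=z^\eps(e_0+\text{terms in }z^{-2},z^{-4},\dots)$ and $\eps\le1$, we get
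\[
\frac HP=S_0\prod_{m=1}^\infty(1-t_mz^{-2}+t_m^2z^{-4}-\cdots)
=e_0z^\eps+(\text{negative powers of }z).
\]
So $H/P-e_0x^\eps$ contains only negative powers of $z$. On the other hand, its coefficient of each power of $q$ is a polynomial in $x$, because this is true of $H$ and $P$, and $P\equiv1\pmod q$. A nonzero polynomial in $x$ of degree $d\ge0$ contains $z^d$. All these coefficients therefore vanish, and
\begin{equation}\label{product}
H=e_0x^\eps P=(q^2;q^2)_\infty\,x^\eps\prod_{m=1}^\infty(1-t_m)^2\prod_{m=1}^\infty\Big(1+\frac{t_m}{(1-t_m)^2}\,x^2\Big).
\end{equation}

By definition, the coefficient of $x^{2k}$ in the last product is $A_k(q^2)$ if $\eps=1$, and $C_k(q)$ if $\eps=0$. The factor $(q^2;q^2)_\infty\prod(1-t_m)^2$ is $(q^2;q^2)_\infty^3$ in the first case, and in the second it is
\[
(q^2;q^2)_\infty(q;q^2)_\infty^2=\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty}=\frac{(q;q)_\infty}{(-q;q)_\infty}.
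\]
This proves both formal identities.

Finally, any complex $x$ equals $z+z^{-1}$ for some $z\ne0$. The series $H$ and the products in \eqref{product} then converge absolutely and locally uniformly for $|q|<1$, as does the expansion of the last product. The two sides of each identity are thus holomorphic in $q$ with the same Taylor series, and so they are equal.
\end{proof}

For Corollary \ref{classical}, take $\eps=0$. The equality $H=e_0P$ is \eqref{jacobi} with $w=z^2$. Comparing it with \eqref{half} gives $S_0/e_0=\prod_{m\ge1}(1+t_mz^{-2})$, which is \eqref{euler} with $w=z^{-2}$.

\section{Applications}

Andrews and Rose \cite{AR} insert the known coefficients of $T_n$ into Theorem \ref{thm_main} to obtain, for $k\ge1$,
\begin{gather*}
(q;q)_\infty^3\,A_k(q)=\sum_{n=k}^\infty(-1)^{n-k}\frac{2n+1}{2k+1}\binom{n+k}{2k}q^{n(n+1)/2},\\
\frac{(q;q)_\infty}{(-q;q)_\infty}\,C_k(q)=\sum_{n=k}^\infty(-1)^{n-k}\frac{2n}{n+k}\binom{n+k}{2k}q^{n^2}.
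\end{gather*}
From these they derive differential recurrences in $k$. They conclude that each $A_k$ lies in the ring of quasi-modular forms, since that ring contains $A_1$ and is closed under $q\frac{d}{dq}$.

The only further product expansions needed for those recurrences are the formulas of Jacobi and Gauss,
\[
(q^2;q^2)_\infty^3=\sum_{n=0}^\infty(-1)^n(2n+1)q^{n^2+n},\qquad
\frac{(q;q)_\infty}{(-q;q)_\infty}=\sum_{n\in\Z}(-1)^nq^{n^2}.
\]
These are the coefficients of $x^1$ and $x^0$ in Theorem \ref{thm_main}. With the proof above, the explicit formulas and recurrences of \cite{AR} therefore rest on no quoted $q$-series identity.

\end{document}
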